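\documentclass[twocolumn,nofootinbib,prl]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ud}{U(1)_d}
\newcommand{\ad}{\alpha_d}
\newcommand{\mad}{m_{A_d}}
\newcommand{\hy}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{f_{\rm min}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{A Ceiling on Baryonic Messengers of Planck-Scale Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter (DM) near the Planck mass can leave a track of recoils in
a detector if it couples to nucleons through a light messenger. A
GeV-scale gauge boson $A_d$ of baryon number has been proposed for
this role. The fermions that cancel its anomalies limit its coupling
$g_d$, but the known limit disappears as their number grows. We derive
one that does not. For fermion masses that preserve electroweak
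symmetry, anomaly cancellation and unitarity force a minimum upward
shift of the $W$ mass, whatever the number of new fermions and scalars
or their dark charges. Current data give $\mad/g_d\gtrsim77$~GeV for
any number of copies of the standard spectrum, and
$\mad/g_d\gtrsim29$~GeV for arbitrary spectra with at most unit
electric charges. Explicit anomaly-free models saturate the underlying
inequality. For DM of charge $1/2$, the nucleon cross section is then
below $8\times10^{-37}$~cm$^2$ and $4\times10^{-35}$~cm$^2$,
respectively, at least four orders of magnitude under the largest
value previously considered for a 1~GeV messenger. Multiple scattering
requires a larger DM charge, and its observation would set a floor on
both the $W$ mass shift and the DM annihilation rate.
\end{abstract}

\maketitle

\section{Introduction}

The mass of dark matter (DM) is unknown, and the scales of unification
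and quantum gravity are natural places to look for it. Particles of
mass $m_\chi\sim10^{15-19}$~GeV, referred to as Planck Scale DM
(PSDM), would cross a terrestrial detector only rarely. Their low flux
leaves room for large cross sections, so that one particle could
scatter many times along its path \cite{Bramante}. Several experiments
have now searched for such tracks \cite{DEAP,XENON,LZ}; see
Ref.~\cite{Review} for a review. It is therefore timely to ask how
large a cross section a consistent theory can supply.

Davoudiasl and Mohlabeng \cite{DM} proposed that the interaction is
carried by the vector boson $A_d$ of a gauged baryon number $\ud$.
They considered $\mad\sim1$~GeV and $\ad=g_d^2/4\pi$ up to $10^{-2}$.
For DM of charge $1/2$ this gives a nucleon cross section as large as
$4\times10^{-31}$~cm$^2$, well within the multiple scattering regime.

Baryon number is anomalous, so the model needs new fermions with
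electroweak charges, often called anomalons. Their masses are tied to
the scale
\begin{equation}
f\equiv\mad/g_d\,,
\label{f}
\end{equation}
which is only 3~GeV at the above benchmark. Dobrescu and Frugiuele
\cite{DF} converted collider limits on anomalons into a lower bound on
$f$; see also Ref.~\cite{DY}. They pointed out two loopholes. The bound
weakens if many scalars break $\ud$, and it weakens if the anomaly is
shared among many fermions of small charge. Ref.~\cite{DM} uses the
second possibility. The general bound on the cutoff of an anomalous
theory \cite{Preskill} is too weak to exclude it. Rare $Z$ and meson
decays \cite{DLP,DNST} can be powerful, but their reach depends on
$\mad$ and on how $A_d$ decays.

In this work we close both loopholes. Light anomalons polarize the
electroweak vacuum, while heavy ones couple strongly to the
longitudinal mode of $A_d$. We show that the anomaly sets a lower bound
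on the product of these two effects, and that the number of particles
drops out of this bound.

Our ingredients are standard. They are partial wave unitarity for
Yukawa couplings, including its dependence on multiplicity
\cite{CFH,Allwicher}, and the oblique parameters $W$ and $Y$
\cite{BPRS,CFS}, which are known to be positive \cite{CCMS}. Related
positivity arguments bound the chiral anomaly of large-$N$ QCD by pion
polarizabilities \cite{MPS,AR}. To our knowledge, the relation among
$f$, the anomaly and the $W$ mass obtained here is new. We first derive
this relation, then confront it with data, and finally turn to its
consequences for PSDM.

\section{Model Description}

As in Ref.~\cite{DM}, the messenger couples to Standard Model (SM)
quarks and to a Dirac fermion $\chi$ of charge $Q_\chi$,
\begin{equation}
\mathcal{L}_d=g_d\left(\tfrac13\,\bar q\gamma_\mu q
+Q_\chi\,\bar\chi\gamma_\mu\chi\right)A_d^\mu\,.
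\end{equation}
We complete the model with an arbitrary weakly coupled, renormalizable
set of fermions and scalars. We adopt the assumption of Ref.~\cite{DM}
that the new fermion masses preserve electroweak symmetry. Thus they
come from bare terms or from SM-singlet scalars $\Phi_a$, and we
neglect couplings to the SM Higgs and mixing with SM fermions. The new
fermions may mix with one another in any way.

Write $\langle\Phi_a\rangle=v_a/\sqrt2$, and let $v_k^2=v_{-k}^2$ be
the sum of $|v_a|^2$ over the scalars of charge $\pm k$. Then
\begin{equation}
f^2\ge\sum_{k>0}k^2v_k^2\,,
\label{fv}
\end{equation}
with equality in the absence of a Stueckelberg mass.

We collect the new electroweak charged fermions into left-handed Weyl
fields $\psi$, with a diagonal charge matrix $\hat q$ and a mass term
$-\frac12\psi^TM\psi+{\rm h.c.}$ The matrix $M$ is invertible, and it
is block diagonal. Each block $R$ contains all copies of one SM
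representation and of its conjugate, with isospin $j_R$ and hypercharge
$\pm\hy_R$. Traces will run over all components, including color.
Define
\begin{equation}
x_R=\tr_R\,\hat q\,,\qquad C_R=j_R(j_R+1)/3\,.
\end{equation}
The SM quarks contribute $3/2$ to the $\ud SU(2)^2$ anomaly and $-3/2$
to the $\ud U(1)_Y^2$ anomaly. Cancellation requires
\begin{equation}
\sum_Rx_RC_R=-\frac32\,,\qquad\sum_Rx_R\hy_R^2=\frac32\,.
\label{anom}
\end{equation}

The Goldstone boson $a$ eaten by $A_d$ couples to $\psi\psi$ through
the matrix $iK/f$, where
\begin{equation}
K=\hat qM+M\hat q\,.
\end{equation}
We measure the strength of this coupling by $U\equiv\frac12\|K\|^2$,
with $\|X\|^2=\tr X^\dagger X$. As an example, take a Dirac multiplet
with $d$ components and mass $m$, whose two Weyl charges sum to
$\Delta$. It contributes $d\Delta$ to $x_R$ and $d\Delta^2m^2$ to $U$.

The same multiplet contributes $\alpha_2m_W^2\,dC_R/(15\pi m^2)$ to the
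oblique parameter $W$ and $\alpha_Ym_W^2\,d\hy_R^2/(15\pi m^2)$ to $Y$
\cite{CFS}. Here $\alpha_2\simeq0.0338$ and $\alpha_Y\simeq0.0102$ are
the electroweak couplings. Summing over mass eigenstates, with each
Weyl field counted as half of a Dirac field, gives
\begin{equation}
W+Y=\frac{m_W^2}{30\pi}\sum_R\omega_R^2\,\|M_R^{-1}\|^2\,,
\label{WY}
\end{equation}
where $\omega_R^2=\alpha_2C_R+\alpha_Y\hy_R^2$. Electroweak charged
scalars with symmetric masses would only add to the right-hand side.

These quantities are not independent. Cyclicity of the trace gives
$\tr_R(M^{-1}K)=2x_R$, so the Cauchy--Schwarz inequality implies
\begin{equation}
2|x_R|\le\|K_R\|\,\|M_R^{-1}\|\,.
\label{block}
\end{equation}
We multiply by $\omega_R$, sum over $R$, and apply Cauchy--Schwarz once
more. Using \eq{WY}, we find
\begin{equation}
U\,(W+Y)\ge\frac{m_W^2\,\cN^2}{15\pi}\,,\qquad
\cN\equiv\sum_R|x_R|\,\omega_R\,.
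\label{master}
\end{equation}

The anomaly conditions keep $\cN$ away from zero. The standard spectrum
\cite{DF} consists of doublets $L$ with $|\hy|=1/2$ and singlets $E$
with $|\hy|=1$, together with neutral fermions. For any number of
copies, \eq{anom} fixes $x_L=-6$ and $x_E=3$. Hence
\begin{equation}
\cN=3\left(\sqrt{\alpha_2+\alpha_Y}+\sqrt{\alpha_Y}\right)
\simeq0.93\,.
\label{Nstd}
\end{equation}

For a general spectrum, let $Q_*$ be the largest electric charge in the
blocks with $x_R\ne0$. These blocks have $j_R\le Q_*$ and
$|\hy_R|\le Q_*$. Set
\begin{equation}
c_2=\sqrt{\frac{3\alpha_2}{Q_*(Q_*+1)}}\,,\qquad
c_Y=\frac{\sqrt{\alpha_Y}}{Q_*}\,.
\end{equation}
Both $c_2C_R$ and $c_Y\hy_R^2$ lie between $0$ and $\omega_R$, so their
difference is at most $\omega_R$ in magnitude. By \eq{anom},
\begin{equation}
\cN\ge\sum_Rx_R\left(c_Y\hy_R^2-c_2C_R\right)=\frac32\,(c_2+c_Y)\,.
\label{Ngen}
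\end{equation}

It remains to bound $U$ from above. We will show that
\begin{equation}
U\le\kappa f^2\,,
\label{kappa}
\end{equation}
where tree-level unitarity gives $\kappa=8\pi$ in general and
$\kappa=4\pi$ for flavor-diagonal Yukawa couplings.

Decompose $M=\sum_kM_k$, where $M_k$ connects fermions whose charges
sum to $k$. These pieces occupy different entries of $M$, so
$U=\frac12\sum_kk^2\|M_k\|^2$. For $k\neq0$, the piece $M_k$ arises
from couplings $-\frac12y^a_{ij}\Phi_a\psi_i\psi_j$ to scalars of
charge $-k$, where we conjugate $\Phi_a$ if necessary. We choose a
basis in which only one of these scalars has a vacuum value. Its Yukawa
matrix has $\|y\|^2=2\|M_k\|^2/v_k^2$.

Now consider $\psi\psi\to\psi\psi$ at high energy, with total charge
$k$ and all four helicities equal. Scalar exchange in the $t$ or $u$
channel flips helicity, so only the $s$ channel contributes. Neglecting
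gauge couplings, the $J=0$ amplitude is the matrix
\begin{equation}
a_0=-\frac{1}{32\pi}\sum_a|y^a\rangle\langle y^a|\,,\qquad
\langle y|y\rangle=\|y\|^2\,.
\label{a0}
\end{equation}
All terms have the same sign, so $a_0$ has an eigenvalue of magnitude
at least $\|M_k\|^2/(16\pi v_k^2)$. The full $J=0$ matrix is Hermitian
and contains $a_0$ as a diagonal block, so it has an eigenvalue at
least as large. The usual requirement that no eigenvalue exceed $1/2$
in magnitude gives
\begin{equation}
\|M_k\|^2\le8\pi v_k^2\,.
\end{equation}
Summing over both signs of $k$ and using \eq{fv}, we obtain
$\kappa=8\pi$.

Suppose next that each multiplet couples to scalars only through its
own mass term, as in Refs.~\cite{DM,DF}. We may then enlarge the block
to include the antiparticles of the pairs with charge $-k$. The
amplitude between the two kinds of pairs is again purely $s$ channel,
since any other diagram would need a Yukawa coupling between different
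multiplets. Thus \eq{a0} holds on the larger space, and
$\|M_k\|^2+\|M_{-k}\|^2\le8\pi v_k^2$. This gives $\kappa=4\pi$.

One may worry about relying on a tree-level criterion when there are
many fermions. In that regime it can be replaced by a resummation. Take
the number of fermions to be large, at fixed $U/f^2$ and with a fixed
number of scalars. At leading order, and neglecting gauge interactions,
the scalar propagators are given by chains of fermion loops. In the
mass basis, the loop for the field $a/f$ has the absorptive part
\begin{align}
{\rm Im}\,\Pi(s)=\sum_{ij}\frac{\lambda_{ij}^{1/2}}{16\pi s}
\Big[&|K_{ij}|^2(s-m_i^2-m_j^2)\nonumber\\
&+2m_im_j\,{\rm Re}\,K_{ij}^2\Big].
\end{align}
The sum is over open channels, and
$\lambda_{ij}=[s-(m_i+m_j)^2][s-(m_i-m_j)^2]$. Let $m_*$ be the largest
mass. Since ${\rm Re}\,K_{ij}^2\ge-|K_{ij}|^2$ and
$(m_i+m_j)^2+(m_i-m_j)^2\le4m_*^2$, every term is nonnegative and
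\begin{equation}
{\rm Im}\,\Pi(s)\ge\frac{U s}{8\pi}
\left(1-\frac{4m_*^2}{s}\right)^{3/2}
\end{equation}
for $s>4m_*^2$. The Euclidean inverse propagator along the Goldstone
direction vanishes at $Q^2=0$ and has slope $f^2$ there. Therefore
\begin{equation}
\Gamma(Q^2)=Q^2\left[f^2-\frac{Q^2}{\pi}
\int\frac{ds\;{\rm Im}\,\Pi(s)}{s^2(s+Q^2)}\right].
\end{equation}
If there is no Landau ghost below a scale $\Lambda$, the inverse
propagator matrix stays positive up to $\Lambda$, and in particular
$\Gamma(\Lambda^2)\ge0$. Performing the integral gives \eq{kappa} with
\begin{equation}
\kappa=8\pi^2\left[b^3\ln\frac{b+1}{b-1}-2b^2-\frac23\right]^{-1},
\label{ghost}
\end{equation}
where $b^2=1+4m_*^2/\Lambda^2$. This is a version of the familiar
compositeness bound \cite{BHL}. It yields $\kappa\simeq12$ for
$\Lambda=100\,m_*$ and $\kappa\simeq37$ for $\Lambda=10\,m_*$, which
bracket the two tree-level values.

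Combining Eqs.~(\ref{master}) and (\ref{kappa}), we arrive at our main
result,
\begin{equation}
\frac{\mad}{g_d}\;\ge\;\frac{\cN\,m_W}{\sqrt{15\pi\kappa\,(W+Y)}}\,,
\label{main}
\end{equation}
with $\cN$ given by \eq{Nstd} or bounded by \eq{Ngen}. The masses, the
$\ud$ charges and the numbers of new fields have all dropped out.

For flavor-diagonal models, the constant in \eq{main} cannot be
improved. To see this for $Q_*=1$, introduce one scalar of charge
$\delta=3/(4n)$ and the following Dirac fermions: $n$ triplets $T$ with
$\hy=0$, $2n$ singlets $E$ with $|\hy|=1$, and $n$ neutral singlets.
Give each Weyl field in $T$ the charge $-\delta/2$, and all the others
$+\delta/2$. Then $x_T=-9/4$ and $x_E=3/2$, which solves \eq{anom} and
saturates \eq{Ngen}. There are $6n$ Weyl fields of each sign, so the
cubic and gravitational anomalies cancel. The $U(1)_Y\ud^2$ anomaly
cancels because $\hat q^{\,2}$ is proportional to the identity.

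With a common mass in each block, \eq{block} is an equality. The choice
$m_E^2/m_T^2=\omega_E/\omega_T$ makes \eq{master} one as well. Finally,
we take the neutral fermions to be much lighter than the charged ones
and raise the Yukawa couplings to the unitarity limit, so that
$U\to4\pi f^2$. The standard spectrum saturates its own bound in the
same way, for $m_E^2/m_L^2=\omega_E/\omega_L$.

\section{Current Bounds and Results}

To apply \eq{main}, we need a limit on $W+Y$ that remains valid for
anomalons near 100~GeV, where an expansion in their inverse mass is
poor. The $W$ mass provides one. At one loop, the new fermions replace
$g^2$ by $g^2[1-d_2(p^2)]$ and $g'^2$ by $g'^2[1-d_Y(p^2)]$, where
\begin{equation}
d_i(p^2)=p^2\int\frac{ds\,\rho_i(s)}{s(s-p^2)}\,,\qquad\rho_i\ge0\,.
\label{disp}
\end{equation}
The oblique parameters are $W=m_W^2d_2'(0)$ and $Y=m_W^2d_Y'(0)$. We
only assume that pair production begins above $m_Z$, as LEP requires.

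Let $s_W^2=1-c_W^2=1-m_W^2/m_Z^2$, and let $\xi$ and $\xi'$ be the
fractional shifts of $g^2$ and $g'^2$ at fixed $\alpha$, $G_F$ and
$m_Z$. Holding $G_F$ fixed leaves the Higgs vacuum value unchanged.
Holding $\alpha$ and $m_Z$ fixed requires
\begin{align}
s_W^2\xi+c_W^2\xi'&=0\,,\nonumber\\
c_W^2\xi+s_W^2\xi'&=c_W^2d_2(m_Z^2)+s_W^2d_Y(m_Z^2)\,.
\end{align}
Since $\delta\ln m_W^2=\xi-d_2(m_W^2)$, we have
\begin{equation}
\delta\ln m_W^2=
\frac{c_W^4d_2(m_Z^2)+s_W^2c_W^2d_Y(m_Z^2)}{c_W^2-s_W^2}-d_2(m_W^2)\,.
\end{equation}
By \eq{disp}, $d_i(p^2)/p^2$ increases below threshold. Thus
$d_2(m_W^2)\le c_W^2d_2(m_Z^2)$, while $c_W^2d_2(m_Z^2)\ge W$ and
$c_W^2d_Y(m_Z^2)\ge Y$. It follows that
\begin{equation}
\delta m_W\ge\frac{m_W\,s_W^2\,(W+Y)}{2(c_W^2-s_W^2)}
\simeq16.2~{\rm GeV}\times(W+Y)\,.
\label{dmw}
\end{equation}
In particular, different anomalons cannot cancel one another's
contributions.

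CMS finds $m_W=80\,360.2\pm9.9$~MeV, and quotes a SM prediction of
$80\,353\pm6$~MeV \cite{CMS}.\footnote{We do not use the CDF value
\cite{CDF}, which disagrees with the other measurements. Adopting it
would lower our limits on $f$ by a factor of about 2.} The one-sided
95\% limit is $\delta m_W<26$~MeV. If no unrelated new physics shifts
$m_W$, this gives
\begin{equation}
W+Y<1.6\times10^{-3}\,.
\label{data}
\end{equation}
Inserting \eq{data} in \eq{main} yields the lower limits $\fm$ listed
in Table~\ref{tab}. They scale as $\kappa^{-1/2}$, so \eq{ghost} with
$\Lambda=10\,m_*$ would lower the $\kappa=8\pi$ entries by 17\%.

\begin{table}[t]
\begin{tabular}{lccccc}
\hline\hline
Spectrum & $\cN$ & $\kappa$ & $\fm$ (GeV) & $\ad^{\rm max}$ &
$\sigma_{n\chi}^{\rm max}$ (cm$^2$)\\
\hline
Standard & 0.93 & $4\pi$ & 77 & $1.3\times10^{-5}$ & $8\times10^{-37}$\\
         &      & $8\pi$ & 54 & $2.7\times10^{-5}$ & $3\times10^{-36}$\\
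$Q_*=1$  & 0.49 & $4\pi$ & 40 & $4.9\times10^{-5}$ & $1\times10^{-35}$\\
         &      & $8\pi$ & 29 & $9.7\times10^{-5}$ & $4\times10^{-35}$\\
$Q_*=2$  & 0.27 & $4\pi$ & 22 & $1.6\times10^{-4}$ & $1\times10^{-34}$\\
         &      & $8\pi$ & 16 & $3.2\times10^{-4}$ & $4\times10^{-34}$\\
\hline\hline
\end{tabular}
\caption{Limits for any number of new fermions and scalars. The value
$\kappa=4\pi$ applies to flavor-diagonal Yukawa couplings, and
$\kappa=8\pi$ to arbitrary ones. The limit on $\ad$ is for
$\mad=1$~GeV and scales as $\mad^2$. The limit on $\sigma_{n\chi}$ is
for $Q_\chi=1/2$, scales as $Q_\chi^2$, and is independent of $\mad$.}
\label{tab}
\end{table}

Let us compare these limits with earlier ones. For $n$ copies of the
standard spectrum and masses above 90~GeV, Eq.~(4) of Ref.~\cite{DF}
reads $f\gtrsim64~{\rm GeV}/n$ in our normalization. Accounting for
multiplicity in the unitarity condition would give
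$f\gtrsim130~{\rm GeV}/\sqrt n$, which still vanishes at large $n$. We
find $f\gtrsim77$~GeV for every $n$.

The longitudinal mode also induces $Z\to\gamma A_d$ \cite{DLP}, with a
width of about $0.2~{\rm GeV}^3/f^2$ for a light messenger
\cite{DNST}. Allowing 5~MeV for this channel in the total $Z$ width
gives only $f\gtrsim6$~GeV. Exclusive $Z$ and meson searches are
stronger than Table~\ref{tab} for some masses and decay modes, notably
invisible ones \cite{DLP,DNST}. Our limits do not depend on the decays
of either the messenger or the anomalons. For all spectra in the table,
they exclude the values $\ad=10^{-3}$--$10^{-2}$ at $\mad=1$~GeV
considered in Ref.~\cite{DM}.

We now turn to direct detection. When $\mad$ exceeds the momentum
transfer, the cross section on a nucleon of mass $m_n$ is \cite{DM}
\begin{equation}
\sigma_{n\chi}=\frac{m_n^2Q_\chi^2}{\pi f^4}
=\frac{4m_n^2\,\alpha_\chi}{\mad^2f^2}\,,
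\label{sigma}
\end{equation}
where $\alpha_\chi=Q_\chi^2\ad$. At fixed charge it depends only on
$f$, so lowering the messenger mass cannot evade the ceilings in
Table~\ref{tab}.

In a path $\ell=1.5$~m of liquid xenon, the mean number of recoils is
at most
\begin{equation}
\tau\simeq n_{\rm Xe}\,\ell\,A^4\sigma_{n\chi}
\simeq\frac{\sigma_{n\chi}}{1.7\times10^{-33}~{\rm cm}^2}\,.
\end{equation}
Here we omit the nuclear form factor, which would reduce $\tau$. The
$A^4$ scaling is adequate for the small cross sections in the table
\cite{Digman}. With $Q_\chi=1/2$, we find $\tau\lesssim5\times10^{-4}$
for the flavor-diagonal standard spectrum and $\tau\lesssim0.03$ for
any spectrum with $Q_*=1$. Such DM would rarely scatter even once.

Ref.~\cite{DM} mentions a larger DM charge as another way to obtain
large cross sections. We see that it is necessary, since \eq{sigma}
implies
\begin{equation}
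Q_\chi\gtrsim57\left(\frac{\fm}{77~{\rm GeV}}\right)^2
\left(\frac{\sigma_{n\chi}}{10^{-32}~{\rm cm}^2}\right)^{1/2}.
\end{equation}
Equivalently, $\alpha_\chi\gtrsim0.043\,r$, where
\begin{equation}
r\equiv\frac{\sigma_{n\chi}}{10^{-32}~{\rm cm}^2}
\left(\frac{\mad}{1~{\rm GeV}}\right)^2
\left(\frac{\fm}{77~{\rm GeV}}\right)^2.
\label{r}
\end{equation}
Multiple scattering is thus still compatible with a perturbative DM
coupling. It also comes with a prediction. Eqs.~(\ref{main}) and
(\ref{dmw}) give $\delta m_W\ge26~{\rm MeV}\,(\fm/f)^2$, or
\begin{equation}
\delta m_W\gtrsim1.1~{\rm MeV}\times\frac{r}{\alpha_\chi}\,.
\label{floor}
\end{equation}

Adding more messengers does not help. Consider several massive $U(1)$
bosons, under which the nucleon and $\chi$ have charge vectors $u$ and
$w$, with the SM charges proportional to baryon number. Let $F$ be
their squared mass matrix with the gauge couplings removed. Then
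$\sigma_{n\chi}=m_n^2(w^TF^{-1}u)^2/\pi$, independently of kinetic
mixing among them. Any real combination $z$ of the generators has
$z\cdot u$ times the baryon anomaly, and our derivation applied to it
gives $z^TFz\ge(z\cdot u)^2\fm^2$. Choosing $z=F^{-1}u$ yields
$u^TF^{-1}u\le1/\fm^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\sigma_{n\chi}\le\frac{m_n^2\,w^TF^{-1}w}{\pi\fm^2}
=\frac{4m_n^2}{\fm^2}\sum_i\frac{\alpha_{\chi,i}}{m_i^2}\,,
\end{equation}
where $\alpha_{\chi,i}$ is the DM coupling to the vector of mass $m_i$.

\section{Astrophysical Considerations}

PSDM that collects and annihilates inside a white dwarf can ignite a
supernova \cite{Graham}. The resulting limit used in Ref.~\cite{DM} is
$\sigma_{\chi\chi}v\lesssim10^{-65}$~cm$^3$/s for
$m_\chi\sim10^{17-19}$~GeV. It assumes a scattering cross section of
$10^{-32}$~cm$^2$ and a collapsed core of radius $10^{-10}$~cm.

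One might try to weaken annihilation at fixed $\sigma_{n\chi}$ by
coupling the messenger more strongly to quarks and less strongly to DM.
Our bound limits this trade. At tree level,
$\bar\chi\chi\to A_dA_d$ has
$\sigma_{\chi\chi}v=\pi\alpha_\chi^2/m_\chi^2$. With $r$ as in \eq{r},
\begin{equation}
\sigma_{\chi\chi}v\gtrsim7\times10^{-54}\,\frac{{\rm cm}^3}{\rm s}
\times r^2\left(\frac{10^{17}~{\rm GeV}}{m_\chi}\right)^2.
\end{equation}
For $\mad=1$~GeV and $\sigma_{n\chi}=10^{-32}$~cm$^2$, this exceeds the
white dwarf limit throughout the above mass range, for every entry in
Table~\ref{tab}. Under the same astrophysical assumptions, no choice of
$Q_\chi$ reopens the region $m_\chi\sim10^{17-19}$~GeV.

\section{Summary and Discussion}

We have shown that the coupling of a light baryonic messenger cannot be
raised indefinitely by sharing its anomaly among many fermions, or its
mass among many scalars. Anomaly cancellation bounds the product of the
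anomalon Goldstone couplings and the oblique parameters from below.
Unitarity limits the first factor and the $W$ mass limits the second.
The result, \eq{main}, holds for arbitrary multiplicities and mass
mixing, and it is optimal for flavor-diagonal models. It removes the
multiple scattering signal of PSDM with charge $1/2$ for all spectra in
Table~\ref{tab}.

The result has definite limits. It does not cover strongly coupled
completions. Nor does it cover anomalons whose masses come mainly from
the SM Higgs, which instead face Higgs coupling measurements and direct
searches \cite{DNT}. Sizable Higgs Yukawa couplings would also generate
$S$ and $T$, in which case \eq{data} should be replaced by a joint fit
\cite{BPRS}. The bound weakens roughly as $1/Q_*$ for highly charged
anomalons. Finally, the saturating models establish the optimality of
the inequality, but we have not tested them against LHC searches.

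There is room for the limits to improve. Drell--Yan spectra are
sensitive to the same vacuum polarization \cite{Alves,Farina}, although
using them for light anomalons requires a mass-dependent analysis that
we have not attempted. A better determination of $m_W$ would lower the
ceiling on $\sigma_{n\chi}$ in proportion to $(\delta m_W)^2$.
Conversely, if tracks of PSDM are found and the messenger is baryonic,
\eq{floor} gives a target for precision electroweak measurements.

\begin{thebibliography}{99}

\bibitem{Bramante} J.~Bramante, B.~Broerman, R.~F.~Lang, and N.~Raj,
Phys. Rev. D {\bf 98}, 083516 (2018), arXiv:1803.08044.

\bibitem{DEAP} P.~Adhikari {\it et al.} (DEAP),
Phys. Rev. Lett. {\bf 128}, 011801 (2022), arXiv:2108.09405.

\bibitem{XENON} E.~Aprile {\it et al.} (XENON),
Phys. Rev. Lett. {\bf 130}, 261002 (2023), arXiv:2304.10931.

\bibitem{LZ} J.~Aalbers {\it et al.} (LZ),
Phys. Rev. D {\bf 109}, 112010 (2024), arXiv:2402.08865.

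\bibitem{Review} J.~Bramante, arXiv:2602.23708.

\bibitem{DM} H.~Davoudiasl and G.~Mohlabeng, arXiv:1809.07768.

\bibitem{DF} B.~A.~Dobrescu and C.~Frugiuele,
Phys. Rev. Lett. {\bf 113}, 061801 (2014), arXiv:1404.3947.

\bibitem{DY} B.~A.~Dobrescu and F.~Yu, arXiv:2112.05392.

\bibitem{Preskill} J.~Preskill, Annals Phys. {\bf 210}, 323 (1991).

\bibitem{DLP} J.~A.~Dror, R.~Lasenby, and M.~Pospelov,
Phys. Rev. Lett. {\bf 119}, 141803 (2017), arXiv:1705.06726.

\bibitem{DNST} L.~Di~Luzio, M.~Nardecchia, S.~Scacco, and C.~Toni,
arXiv:2603.04394.

\bibitem{CFH} M.~S.~Chanowitz, M.~A.~Furman, and I.~Hinchliffe,
Nucl. Phys. B {\bf 153}, 402 (1979).

\bibitem{Allwicher} L.~Allwicher, P.~Arnan, D.~Barducci, and
M.~Nardecchia, JHEP {\bf 10}, 129 (2021), arXiv:2108.00013.

\bibitem{BPRS} R.~Barbieri, A.~Pomarol, R.~Rattazzi, and A.~Strumia,
Nucl. Phys. B {\bf 703}, 127 (2004), hep-ph/0405040.

\bibitem{CFS} M.~Cirelli, N.~Fornengo, and A.~Strumia,
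Nucl. Phys. B {\bf 753}, 178 (2006), hep-ph/0512090.

\bibitem{CCMS} G.~Cacciapaglia, C.~Cs\'aki, G.~Marandella, and
A.~Strumia, Phys. Rev. D {\bf 74}, 033011 (2006), hep-ph/0604111.

\bibitem{MPS} T.~Ma, A.~Pomarol, and F.~Sciotti, arXiv:2307.04729.

\bibitem{AR} J.~Albert and L.~Rastelli, arXiv:2307.01246.

\bibitem{BHL} W.~A.~Bardeen, C.~T.~Hill, and M.~Lindner,
Phys. Rev. D {\bf 41}, 1647 (1990).

\bibitem{CMS} CMS Collaboration, Nature {\bf 652}, 321 (2026),
arXiv:2412.13872.

\bibitem{CDF} CDF Collaboration, Science {\bf 376}, 170 (2022).

\bibitem{Digman} M.~C.~Digman, C.~V.~Cappiello, J.~F.~Beacom,
C.~M.~Hirata, and A.~H.~G.~Peter,
Phys. Rev. D {\bf 100}, 063013 (2019), arXiv:1907.10618.

\bibitem{Graham} P.~W.~Graham, R.~Janish, V.~Narayan, S.~Rajendran, and
P.~Riggins, arXiv:1805.07381.

\bibitem{DNT} L.~Di~Luzio, M.~Nardecchia, and C.~Toni,
arXiv:2204.05945.

\bibitem{Alves} D.~S.~M.~Alves, J.~Galloway, J.~T.~Ruderman, and
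J.~R.~Walsh, JHEP {\bf 02}, 007 (2015), arXiv:1410.6810.

\bibitem{Farina} M.~Farina, G.~Panico, D.~Pappadopulo, J.~T.~Ruderman,
R.~Torre, and A.~Wulzer, arXiv:1609.08157.

\end{thebibliography}
\end{document}
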